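\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Qb}{\mathcal Q_{\mathrm{bdd}}}
\newcommand{\Qa}{\mathcal Q_{\mathrm{af}}}
\newcommand{\Qm}{\mathcal Q_{\mathrm{min}}}
\newcommand{\Qo}{\mathcal Q_{\mathrm{min}}^{\circ}}
\DeclareMathOperator{\artanh}{artanh}

\title{On the convexity of the space of Hopf differentials of minimal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of Hopf differentials of all conformal minimal immersions of the disk into hyperbolic $3$-space. We prove that this set is convex, that each of its elements is realized by an immersion with largest induced metric, and that the extrinsic curvature of this immersion at each point is concave in the Hopf differential. This removes the almost fuchsian hypothesis from the theorems of Bronstein and Smith. We also find the optimal outer radius of this set and of its almost fuchsian part. For compact surfaces, we show that its boundary is real analytic and positively curved.
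\end{abstract}

\maketitle
\tableofcontents

\section{Background and main result}

In \cite{BS}, Bronstein and Smith discovered that the extrinsic curvature of an almost fuchsian minimal disk depends concavely on its Hopf differential. The purpose of this note is to show that this remains true for as long as there is a minimal disk to speak of.

Let $\D$ be the unit disk with its Poincar\'e metric $h$, and let $\mathbb H^3$ be hyperbolic $3$-space. The second fundamental form of a conformal minimal immersion $\D\to\mathbb H^3$ is the real part of a holomorphic quadratic differential $\phi$, its \emph{Hopf differential}. If $g$ is the induced metric, then the principal curvatures are $\pm k$, where $k:=|\phi|_g$, and the extrinsic curvature is $-k^2$. The immersion is \emph{almost fuchsian} when $g$ is complete and $\sup k<1$. It is then a proper embedding bounded by a quasicircle (see \cite{Uhl83} and \cite[Theorem 3.2]{BS}).

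Write $\Qb(\D)$ for the Banach space of holomorphic quadratic differentials for which $\|\phi\|:=\sup|\phi|_h$ is finite, $B(0,r)$ for its open ball of radius $r$, and $\Qa(\D)$ for the set of Hopf differentials of almost fuchsian immersions. Theorems 1.2 and 1.3 of \cite{BS} state that $\Qa(\D)$ is convex, that the extrinsic curvature at any given point is a concave function over it, and that
\begin{equation}\label{eqn:BSradii}
B(0,1/2)\subseteq\Qa(\D)\subseteq B(0,1).
\end{equation}

We consider instead the set $\Qm(\D)$ of Hopf differentials of \emph{all} conformal minimal immersions of $\D$ into $\mathbb H^3$, with no assumption of completeness, embeddedness or bounded curvature. In this generality the Hopf differential does not determine the immersion (see \cite{HL12}), and a choice has to be made. We call a conformal minimal immersion \emph{dominant} when its induced metric is pointwise no smaller than that of any other with the same Hopf differential. Such an immersion is unique up to isometries of $\mathbb H^3$.

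\begin{theorem}\label{intro:convex}
$\Qm(\D)$ is a closed, bounded, convex subset of $\Qb(\D)$. Each of its elements is the Hopf differential of a dominant immersion, and this immersion is complete, is stable, and satisfies $\sup k<4$. Every almost fuchsian immersion is dominant.
\end{theorem}

\begin{remark}
For compact surfaces, the picture along a single ray of differentials was known. Uhlenbeck \cite{Uhl83} constructed a branch of stable immersions over a segment of the ray. Huang--Lucia--Tarantello \cite[Theorem A]{HLT21} showed that these have the largest metrics, and that there is no immersion beyond this segment. Theorem \ref{intro:convex} is proven in Section \ref{sec:dominant}.
\end{remark}

For $\phi\in\Qm(\D)$, let $\kappa(\phi):\D\to\R$ be the extrinsic curvature of its dominant immersion. Equivalently, $\kappa(\phi)(z)$ is the greatest extrinsic curvature at $z$ of any conformal minimal immersion with Hopf differential $\phi$. Over $\Qa(\D)$, this is the function studied in \cite{BS}. Our main result is the following.

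\begin{theorem}\label{intro:concave}
For every $z\in\D$, the function $\phi\mapsto\kappa(\phi)(z)$ is concave over the whole of $\Qm(\D)$.
\end{theorem}

\begin{remark}
Theorem \ref{intro:concave} is contained in Theorem \ref{thm:A}. As in \cite{BS}, it follows from the inequality $\ddot u+4\dot u^2\leq0$ for the variations of the conformal factor $u$. This inequality is obtained there from the maximum principle, after discarding a term which has the sign of $1-k^2$. When $k$ exceeds $1$ this step is not available, and we use instead an integral estimate which rests on stability.
\end{remark}

For $\lambda>0$, let $\U_\lambda$ be the set of Hopf differentials of conformal minimal immersions with $\sup k<\lambda$. Passing to the dominant immersion can only decrease $k$. Hence $\U_1=\Qa(\D)$, $\U_4=\Qm(\D)$ and, by Theorem \ref{intro:concave}, $\U_\lambda$ is convex for every $\lambda$. For $\lambda\leq1$, this convexity is part of \cite[Theorem 4.2]{BS}.

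Convexity also determines the outer radii of these sets. For $\mu>0$, let $[0,X(\mu))$ be the maximal interval of existence of the solution, regular at $0$, of
\begin{equation}\label{eqn:ODE}
(xw')'=2\cosh(2w),\qquad e^{-2w(0)}=\mu .
\end{equation}

\begin{theorem}\label{intro:radii}
For every $\lambda>0$,
\begin{equation}\label{eqn:radius}
\sup_{\phi\in\U_\lambda}\|\phi\|=\sup_{0<\mu<\lambda}X(\mu).
\end{equation}
Moreover, neither inclusion in \eqref{eqn:BSradii} is optimal: for some $r>1/2$,
\begin{equation}\label{eqn:newradii}
B(0,r)\subseteq\Qa(\D)\subseteq B(0,19/25).
\end{equation}
\end{theorem}

\begin{remark}
Truncated power series suggest that \eqref{eqn:radius} is about $0.726$ for $\Qa(\D)$ and about $0.95$ for $\Qm(\D)$. We neither prove nor use these two values. We do not determine the optimal inner radius.
\end{remark}

Finally, let $\sigma:\Gamma\to\mathrm{PSL}(2,\R)$ be a fuchsian homomorphism of a compact surface group, let $\mathcal Q(\D,\sigma)$ be the space of $\sigma$-invariant holomorphic quadratic differentials, and set $\Qm(\D,\sigma):=\Qm(\D)\cap\mathcal Q(\D,\sigma)$. By uniqueness, the dominant immersion of an invariant differential is equivariant. Thus $\Qm(\D,\sigma)$ is precisely the set of Hopf differentials of equivariant minimal immersions of conformal type $\sigma$.

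\begin{theorem}\label{intro:compact}
$\Qm(\D,\sigma)$ is a compact, convex neighbourhood of the origin in $\mathcal Q(\D,\sigma)$. Its boundary is a real analytic hypersurface with positive definite second fundamental form.
\end{theorem}

\begin{remark}
These bodies are the unit cotangent balls of a Finsler metric over Teichm\"uller space, which continues the family constructed in \cite[Theorem 1.4]{BS} to its natural endpoint. Theorems \ref{intro:radii} and \ref{intro:compact} are proven at the end of Section \ref{sec:main}.
\end{remark}

\section{Preliminaries}

We begin by fixing conventions and listing the classical tools that we need. If $\phi=q\,dz^2$ and $g=e^{2w}|dz|^2$, then $|\phi|_g:=e^{-2w}|q|$, and $\langle\cdot,\cdot\rangle_g$ is the corresponding real inner product. The induced metric $g=e^{2u}h$ of a conformal minimal immersion has curvature $K=-1-k^2$. In terms of $u$, this is the Gauss equation
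\begin{equation}\label{eqn:Gauss}
\Delta^hu=-1+e^{2u}+e^{-2u}|\phi|_h^2 .
\end{equation}
Conversely, when $\phi$ is holomorphic, every solution of \eqref{eqn:Gauss} comes from a conformal minimal immersion, unique up to isometries of $\mathbb H^3$. Since $\phi$ is holomorphic, away from its zeroes,
\begin{equation}\label{eqn:Simons}
\Delta^g\log k=2K=-2(1+k^2).
\end{equation}
The \emph{Jacobi operator} of the immersion is
\begin{equation*}
J:=-\Delta^g+2-2k^2 ,
\end{equation*}
and the immersion is \emph{stable} when the quadratic form of $J$ is non-negative on compactly supported functions. This holds whenever $J$ has a positive supersolution, and it implies that $J$ has a positive solution (see \cite{FCS80}).

\begin{theorem}[Schwarz lemma, \cite{Ahl38,Yau78}]\label{thm:Schwarz}
Let $g=vh$ be a smooth metric over $\D$ of curvature $K$. If $K\leq-1$, then $v\leq1$. If $g$ is complete and $K\geq-c$, where $c>0$, then $v\geq1/c$.
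\end{theorem}

\begin{theorem}[Omori--Yau, \cite{Yau75}]\label{thm:OY}
Let $\eta$ be a $C^2$ function, bounded above, over a complete surface with curvature bounded below. Then there are points $z_n$ such that $\eta(z_n)\to\sup\eta$ and $\limsup\Delta\eta(z_n)\leq0$.
\end{theorem}

\begin{theorem}[Monotone iteration, \cite{Sat72}]\label{thm:iteration}
Let $D$ be a relatively compact round disk in $\D$, and let $F:\overline D\times\R\to\R$ be smooth, with $F(\cdot,0)\geq0$. Suppose that some non-positive $u_-\in C^2(\overline D)$ satisfies $\Delta^hu_-\geq F(\cdot,u_-)$. Then $\Delta^hu=F(\cdot,u)$ has a non-positive solution which vanishes on $\partial D$ and lies above every such $u_-$.
\end{theorem}

\noindent This solution is the limit of the usual decreasing iteration started at $0$. It does not depend on $u_-$, since one iteration serves for any two subsolutions.

\section{Dominant conformal minimal immersions}\label{sec:dominant}

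Our starting point is that the Gauss equation becomes convex when the metric itself is taken as the unknown. Setting $v:=e^{2u}$ and multiplying by $2v$ turns \eqref{eqn:Gauss} into $\F(v,\phi)=0$, where
\begin{equation}\label{eqn:F}
\F(v,\phi):=-\Delta^hv+\frac{|\nabla v|_h^2}{v}-2v+2v^2+2|\phi|_h^2 .
\end{equation}
Since $(v,p)\mapsto|p|^2/v$ is convex for $v>0$, the value of $\F$ at each point is \emph{jointly convex} in $(v,\phi)$. We say that a smooth, positive function $v$ is a \emph{subsolution} for $\phi$ when $\F(v,\phi)\leq0$. The metric $vh$ then has curvature at most $-1$, so that $v\leq1$.

If $v$ is a solution for $\phi$, with Jacobi operator $J$, then
\begin{equation}\label{eqn:linearization}
D_1\F(v,\phi)\cdot(v\eta)=v^2J\eta .
\end{equation}
As $\F-2v^2$ is still convex, every smooth, positive function $v'$ satisfies
\begin{equation}\label{eqn:tangent}
\F(v',\phi)\geq v^2(J\eta+2\eta^2),\qquad\text{where }\eta:=v'/v-1 .
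\end{equation}

\begin{lemma}\label{lemma:largest}
If $\phi$ has a subsolution, then it has a solution $v_\phi=e^{2u_\phi}$ which lies above every subsolution.
\end{lemma}

\begin{proof}
Exhaust $\D$ by an increasing sequence of disks $D_n$, and let $u_n$ be the solution of \eqref{eqn:Gauss} over $D_n$ given by Theorem \ref{thm:iteration}. For every subsolution $v$, we have $\frac12\log v\leq u_{n+1}\leq u_n\leq0$ over $D_n$. By elliptic regularity, $(u_n)$ converges to a solution with the required property.
\end{proof}

Thus $\Qm(\D)$ is the set of differentials having a subsolution, and $v_\phi h$ is the metric of the dominant immersion. The map $\phi\mapsto v_\phi$ commutes with the action of $\mathrm{PSL}(2,\R)$.

\begin{lemma}\label{lemma:convex}
$\Qm(\D)$ is a bounded, convex subset of $\Qb(\D)$ containing $B(0,1/2)$, and $\phi\mapsto v_\phi(z)$ is concave for every $z$. Moreover, for $\phi\in\Qm(\D)$, $v_{s\phi}$ converges locally smoothly to $v_\phi$ as $s$ increases to $1$.
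\end{lemma}

\begin{proof}
By convexity of $\F$, the function $(1-t)v_{\phi_0}+tv_{\phi_1}$ is a subsolution for $(1-t)\phi_0+t\phi_1$. Convexity and concavity therefore follow from Lemma \ref{lemma:largest}. The constant $1/2$ is a subsolution whenever $\|\phi\|\leq1/2$.

Now fix a compactly supported smooth function $\eta\geq0$ with $\eta(0)>0$. Since $2|\phi|_h^2\leq\Delta^hv_\phi+2v_\phi$ and $0<v_\phi\leq1$,
\begin{equation*}
2\int\eta|\phi|_h^2\,dA_h\leq\int\big(|\Delta^h\eta|+2\eta\big)\,dA_h .
\end{equation*}
By the mean value inequality, this gives a universal bound for $|\phi(0)|_h$, and so, by invariance, for $\|\phi\|$.

Finally, a subsolution for $s\phi$ is also one for $s'\phi$ when $0\leq s'\leq s$. Hence $v_{s\phi}$ decreases with $s$ and lies above $v_\phi$. By elliptic regularity, it converges locally smoothly to a solution for $\phi$, which can only be $v_\phi$.
\end{proof}

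It follows that the interior $\Qo(\D)$ of $\Qm(\D)$ consists of the differentials $s\phi$ with $0\leq s<1$ and $\phi\in\Qm(\D)$. In the next lemma, H\"older norms are taken with respect to $h$.

\begin{lemma}\label{lemma:smooth}
For $\phi\in\Qo(\D)$, the function $u_\phi$ is bounded and the dominant immersion is stable. The map $\phi\mapsto u_\phi$ is smooth from $\Qo(\D)$ into $C^{2,\alpha}(\D)$.
\end{lemma}

\begin{proof}
Write $\phi=s\phi_1$ as above, and set $v:=v_\phi$, $\delta:=(1-s)/2$ and $v':=sv_{\phi_1}+\delta$. Since $v_0=1$, concavity yields $v\geq v'+\delta$. In particular, $u_\phi$ is bounded and, by elliptic regularity, belongs to $C^{2,\alpha}(\D)$. By convexity, $\F(v',\phi)\leq(1-s)\F(1/2,0)=-\delta$. By \eqref{eqn:tangent}, the function $\xi:=1-v'/v$ thus satisfies
\begin{equation}\label{eqn:barrier}
\delta\leq\xi\leq1\qquad\text{and}\qquad J\xi\geq\delta .
\end{equation}
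This proves stability.

It also yields a maximum principle: a bounded $C^2$ function $\eta$ with $J\eta\geq0$ is non-negative. For otherwise there is $c>0$ such that $\inf(\eta+c\xi)=0$, and Theorem \ref{thm:OY}, applied to $-(\eta+c\xi)$, contradicts $J(\eta+c\xi)\geq c\delta$. In particular, $J:C^{2,\alpha}(\D)\to C^{0,\alpha}(\D)$ is injective. By \eqref{eqn:barrier}, the problem $J\eta=f$ with zero boundary values is solvable over every relatively compact disk, with $|\eta|\leq\|f\|_{C^0}/\delta$. Exhausting $\D$ and using the Schauder estimates, we see that $J$ is also surjective.

The implicit function theorem now provides a smooth family of solutions $\hat u_\psi\in C^{2,\alpha}(\D)$, for $\psi$ near $\phi$, with $\hat u_\phi=u_\phi$. Let $J_\psi$ be their Jacobi operators. Since $e^{2\hat u_\psi}J_\psi-vJ$ is multiplication by a uniformly small function, $J_\psi$ still satisfies \eqref{eqn:barrier}, with a smaller $\delta$, and hence also the maximum principle. By \eqref{eqn:tangent}, the bounded, non-negative function $\eta:=e^{-2\hat u_\psi}v_\psi-1$ satisfies $J_\psi\eta\leq0$. It therefore vanishes, and $\hat u_\psi=u_\psi$.
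\end{proof}

By the work of Schoen \cite{Sch83}, complete stable minimal disks in $\mathbb H^3$ have uniformly bounded curvature. We need an explicit bound, which we obtain by applying the gradient estimate method of Cheng--Yau \cite{CY75} to a positive Jacobi field. For gradient estimates of Jacobi fields in euclidean space, see Lynch \cite{Lyn26}.

\begin{lemma}\label{lemma:curvature}
If $\phi\in\Qb(\D)$, and if $u$ is a bounded solution of \eqref{eqn:Gauss} whose immersion is stable, then $k^2\leq255/16$.
\end{lemma}

\begin{proof}
We work with the metric $g$. Choose $\varphi>0$ with $J\varphi=0$, and set
\begin{equation*}
p:=\nabla\log\varphi,\qquad x:=|p|^2,\qquad y:=k^2,\qquad P:=x+\tfrac23y .
\end{equation*}
It suffices to show that $P\leq85/8$. By the Harnack and Schauder estimates, $P$ is bounded. Move the points of a maximizing sequence to $0$ by elements of $\mathrm{PSL}(2,\R)$, normalize $\varphi(0)=1$, and pass to a locally smooth limit of the triples $(u,\phi,\varphi)$. We may thus suppose that $P$ attains its supremum.

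Let $E:=-\operatorname{div}p=x+2y-2$, and let $S$ be the trace-free part of $\nabla p$. Then $\nabla x+Ep=2Sp$, so that
\begin{equation}\label{eqn:Kato}
2|S|^2x=|\nabla x+Ep|^2 .
\end{equation}
Bochner's formula reads
\begin{equation*}
\Delta x=E^2+2|S|^2-2\langle p,\nabla x+2\nabla y\rangle-2(1+y)x .
\end{equation*}
At a maximum of $P$, we have $\nabla x=-\frac23\nabla y$, and so
\begin{equation}\label{eqn:atmax}
0\geq E^2+2|S|^2-\tfrac83\langle p,\nabla y\rangle-2(1+y)x+\tfrac23\Delta y .
\end{equation}
If $y=0$ at this point, then $\nabla y=0$ and $\Delta y\geq0$, so that $(x-2)^2\leq2x$ and $P<6$. Otherwise, \eqref{eqn:Simons} gives $\Delta y=|\nabla y|^2/y-4y(1+y)$. If $x=0$, then $4(y-1)^2\leq\frac83y(1+y)$, so that $y<8$, and again $P<6$.

We may therefore suppose that $x,y>0$, and also that $P\geq2$. Let $\theta:=\langle p,\nabla y\rangle/x$. Then $|\nabla y|^2\geq\theta^2x$ and, by \eqref{eqn:Kato}, $2|S|^2\geq(E-\frac23\theta)^2$. Thus \eqref{eqn:atmax} implies
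\begin{equation*}
0\geq2E^2-4\big(P-\tfrac23\big)\theta+\frac{2P}{3y}\theta^2-2(1+y)\big(x+\tfrac43y\big).
\end{equation*}
Minimizing over $\theta$, and using $(P-\frac23)^2/P\leq P-\frac{10}9$, which holds as $P\geq2$, we obtain
\begin{equation*}
E^2\leq3y\big(P-\tfrac{10}9\big)+(1+y)\big(x+\tfrac43y\big).
\end{equation*}
This expands to $x^2+\frac23y^2+4\leq5x+6y$, that is,
\begin{equation*}
\big(x-\tfrac{11}2\big)^2+\tfrac23\big(y-\tfrac{15}2\big)^2+6P\leq\tfrac{255}4 ,
\end{equation*}
and so $P\leq85/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:convex}]
Existence of the dominant immersion, convexity and boundedness are given by Lemmas \ref{lemma:largest} and \ref{lemma:convex}. For $\phi\in\Qo(\D)$, Lemmas \ref{lemma:smooth} and \ref{lemma:curvature} and Theorem \ref{thm:Schwarz} show that the dominant immersion is stable, and that
\begin{equation}\label{eqn:bounds}
k^2\leq255/16<16\qquad\text{and}\qquad1/17\leq v_\phi\leq1 .
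\end{equation}
By the last assertion of Lemma \ref{lemma:convex}, stability and \eqref{eqn:bounds} extend to all of $\Qm(\D)$. Completeness follows from \eqref{eqn:bounds}, as does closedness, by elliptic regularity.

Finally, let $g=vh$ be the metric of an almost fuchsian immersion with Hopf differential $\phi$. By Theorem \ref{thm:Schwarz}, the non-negative function $\eta:=v_\phi/v-1$ is bounded. Since $k\leq1$, \eqref{eqn:tangent} yields $\Delta^g\eta\geq2\eta^2$, and $\eta$ vanishes by Theorem \ref{thm:OY}.
\end{proof}

\section{Proofs of main results}\label{sec:main}

Since $\kappa(\phi)=-|\phi|_h^2/v_\phi^2$, the concavity of $v_\phi$ is not enough for Theorem \ref{intro:concave}. We prove the concavity of its square.

\begin{theorem}\label{thm:A}
For every $z\in\D$, the functions $\phi\mapsto v_\phi(z)^2$ and $\phi\mapsto\kappa(\phi)(z)$ are concave over $\Qm(\D)$.
\end{theorem}

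Fix $\phi\in\Qo(\D)$. Until the end of the proof of Theorem \ref{thm:A}, all norms, derivatives and integrals refer to $g:=v_\phi h$, unless otherwise indicated. This metric is complete, with $-17\leq K\leq-1$. Let $r$ be the distance to the origin. We first control the growth of area, using radial test functions in the manner of Pogorelov \cite{Pog81}.

\begin{lemma}\label{lemma:area}
$\int e^{-3r}\leq16\pi/47$.
\end{lemma}

\begin{proof}
Let $\ell(s)$ be the length of the circle $\{r=s\}$. As there is no cut locus, $\ell$ is smooth, $\ell(0)=0$, $\ell'(0)=2\pi$, and $-\ell''(s)$ is the integral of $K$ along this circle. Since $2-2k^2=4+2K$, stability and two integrations by parts show that, for every smooth $\xi:[0,R]\to\R$ vanishing at $R$,
\begin{equation*}
0\leq\int_0^R\big(\ell\,\xi'^2+(4\ell-2\ell'')\xi^2\big)\,ds=4\pi\xi(0)^2+\int_0^R\ell\,\big(4\xi^2-3\xi'^2-4\xi\xi''\big)\,ds .
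\end{equation*}
For $\xi(s):=e^{-3s/2}-e^{-3R/2}$, both $\xi'^2$ and $\xi\xi''$ are at least $\frac94\xi^2$. Hence $\frac{47}4\int_0^R\ell\,\xi^2\,ds\leq4\pi$, and we let $R$ tend to infinity.
\end{proof}

Let $p_t$ be the heat kernel of $g$ based at the origin. It has unit mass, because $K$ is bounded below, and $p_t\leq1/(4\pi t)$, because $(\D,g)$ is a Cartan--Hadamard surface (see \cite[Chapter VIII]{Cha84}). For $\mu>0$, let $G_\mu:=\int_0^\infty e^{-\mu t}p_t\,dt$ be the minimal positive Green function of $\mu-\Delta$. It has mass $1/\mu$. Since it is the increasing limit of the Dirichlet Green functions of an exhaustion,
\begin{equation}\label{eqn:super}
\eta(0)\geq\int G_\mu\,(\mu-\Delta)\eta\qquad\text{whenever }\eta\geq0\text{ and }(\mu-\Delta)\eta\geq0 .
\end{equation}
We set
\begin{equation*}
G:=G_4,\qquad\tau:=2/\pi,\qquad\Lambda:=4e^8 .
\end{equation*}
The bound on $p_t$ gives $G-G_\Lambda\leq\frac1{4\pi}\log(\Lambda/4)=\tau$, so that
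\begin{equation}\label{eqn:peak}
(G-\tau)_+\leq G_\Lambda .
\end{equation}
In addition, $G$ lies below the Green function $\frac1{2\pi}\log(1/|z|)$ of the laplacian. Since $g\leq h$ and $2\artanh(e^{-4})<1/27$,
\begin{equation}\label{eqn:support}
\{G\geq\tau\}\subseteq\{r<1/27\}.
\end{equation}
By the Harnack and Schauder estimates, $|\nabla G|/G$ is bounded outside any neighbourhood of the origin. A cut-off argument therefore shows that
\begin{equation}\label{eqn:Green}
\eta(0)=\int4G\eta+\int\langle\nabla G,\nabla\eta\rangle
\end{equation}
for every bounded, locally Lipschitz function $\eta$ with $\int G|\nabla\eta|^2<\infty$.

The next lemma is modelled on the inequalities between entropy, drift and volume growth for brownian motion (see \cite{Kai86,Led10}).

\begin{lemma}\label{lemma:Fisher}
$\displaystyle I:=\int_{\{G<\tau\}}\frac{|\nabla G|^2}{G}\leq\frac{21}5$.
\end{lemma}

\begin{proof}
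By the preceding remarks, $I$ is finite. Let $\rho:=(r-1/27)_+$. Apply \eqref{eqn:Green} to the truncations at height $n$ of $\log_+(\tau/G)$ and of $\rho$, and let $n$ tend to infinity. By \eqref{eqn:support} and the Cauchy--Schwarz inequality, this gives
\begin{equation*}
\int4G\log_+(\tau/G)=I\qquad\text{and}\qquad\int4G\rho\leq\int_{\{G<\tau\}}|\nabla G|\leq\tfrac12\sqrt I .
\end{equation*}
Since $4G$ is a probability density, Jensen's inequality yields
\begin{equation*}
I-\tfrac32\sqrt I\leq\int4G\log\big(e^{-3\rho}\max(1,\tau/G)\big)\leq\log\int4e^{-3\rho}\max(G,\tau).
\end{equation*}
By Lemma \ref{lemma:area} and \eqref{eqn:peak}, the last integral is at most
\begin{equation*}
4\tau e^{1/9}\int e^{-3r}+4\int G_\Lambda\leq\tfrac{128}{47}e^{1/9}+e^{-8}<3.05 .
\end{equation*}
Thus $I-\frac32\sqrt I<1.12$. On the other hand, $s-\frac32\sqrt s>1.125$ for all $s\geq21/5$.
\end{proof}

We now turn to the variations of the conformal factor. Choose $\psi\in\Qb(\D)$, and let $\dot u$ and $\ddot u$ be the derivatives of $u_{\phi+t\psi}$ at $t=0$. By Lemma \ref{lemma:smooth}, they exist and are bounded, and the concavity of $v_\phi$ means that $\ddot u+2\dot u^2\leq0$. We may therefore define
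\begin{equation*}
a:=\dot u,\qquad b:=\sqrt{-\ddot u-\dot u^2},\qquad\zeta:=\psi+(b-a)\phi,\qquad W:=\big(b^2+\tfrac32a^2\big)^{1/4}.
\end{equation*}
We know that $|a|\leq b$, and our aim is to improve this to $\sqrt3\,|a|\leq b$. The point of this choice of variables is that $k$ does not appear in \eqref{eqn:lower} below.

\begin{lemma}\label{lemma:variations}
Either $b$ vanishes identically, or it is everywhere positive. In the second case, $\Delta b\leq b$, and
\begin{align}
(4-\Delta)(b-a)&\geq\tfrac{16}7W^2+4|\nabla W|^2+\frac{|\zeta|^2}b,\label{eqn:lower}\\
-\tfrac87W\Delta W&\leq122\,b+4|\nabla W|^2+\frac{|\zeta|^2}b.\label{eqn:upper}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{eqn:Gauss} and dividing by $v_\phi$, we find
\begin{align*}
\Delta\dot u&=2(1-k^2)\dot u+2\langle\phi,\psi\rangle,\\
\Delta\ddot u&=2(1-k^2)\ddot u+4(1+k^2)\dot u^2-8\dot u\langle\phi,\psi\rangle+2|\psi|^2 .
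\end{align*}
In terms of $\chi:=\psi-a\phi$, these become
\begin{align}
-\Delta a&=-2a-2\langle\phi,\chi\rangle,\label{eqn:a}\\
-\Delta(b^2)&=2(k^2-1)b^2+6a^2+2|\chi|^2+2|\nabla a|^2.\label{eqn:bb}
\end{align}
The dichotomy follows from \eqref{eqn:bb} by the strong maximum principle. When $b>0$,
\begin{equation*}
-b\Delta b=(k^2-1)b^2+3a^2+|\chi|^2+|\nabla a|^2+|\nabla b|^2 ,
\end{equation*}
so that $\Delta b\leq b$. Combining this identity with \eqref{eqn:a}, and noting that $\zeta=\chi+b\phi$, we obtain
\begin{equation}\label{eqn:identity}
b\,(4-\Delta)(b-a)=\big(3b^2-2ab+3a^2\big)+\big(|\nabla a|^2+|\nabla b|^2\big)+|\zeta|^2 .
\end{equation}
Let $s:=a/b$. Since $\sqrt y\leq\frac58+\frac25y$ for $y\geq0$,
\begin{equation*}
3-2s+3s^2-\tfrac{16}7\sqrt{1+\tfrac32s^2}\geq\tfrac1{35}\big(23-70s+57s^2\big)>0 .
\end{equation*}
The first bracket in \eqref{eqn:identity} is thus at least $\frac{16}7bW^2$. Next, $2W^3\nabla W=b\nabla b+\frac32a\nabla a$, so that, by the Cauchy--Schwarz and Bernoulli inequalities,
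\begin{equation*}
4b|\nabla W|^2\leq\frac{1+\frac94s^2}{(1+\frac32s^2)^{3/2}}\big(|\nabla a|^2+|\nabla b|^2\big)\leq|\nabla a|^2+|\nabla b|^2 .
\end{equation*}
This proves \eqref{eqn:lower}.

By \eqref{eqn:a} and \eqref{eqn:bb} again, and since $|a|\leq b$,
\begin{align*}
-\Delta(W^4)&=2(k^2-1)b^2+2|\chi|^2-6a\langle\phi,\chi\rangle-|\nabla a|^2\\
&\leq2|\zeta|^2-(4b+6a)\langle\phi,\zeta\rangle+(4b^2+6ab)k^2\\
&\leq2|\zeta|^2+10kb|\zeta|+10k^2b^2\\
&\leq\tfrac72|\zeta|^2+\tfrac{80}3k^2b^2 .
\end{align*}
As $W^2\geq b$, it follows that
\begin{equation*}
-\tfrac87W\Delta W=-\frac{2\Delta(W^4)}{7W^2}+\tfrac{24}7|\nabla W|^2\leq\frac{|\zeta|^2}b+\tfrac{160}{21}k^2b+4|\nabla W|^2 .
\end{equation*}
By \eqref{eqn:bounds}, $\frac{160}{21}k^2<122$, and this proves \eqref{eqn:upper}.
\end{proof}

We are now ready to prove concavity. Inequality \eqref{eqn:lower} bounds $(b-a)(0)$ from below by a weighted energy of $W$. We bound this energy from below in terms of $W(0)$, using \eqref{eqn:upper} near the origin and Lemma \ref{lemma:Fisher} elsewhere.

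\begin{proof}[Proof of Theorem \ref{thm:A}]
We claim that $3a^2\leq b^2$. By invariance, it is enough to prove this at the origin. If $b$ vanishes, then so does $a$. We thus suppose that $b>0$ and, upon rescaling $\psi$, that $W(0)=1$. Write $N:=4|\nabla W|^2+|\zeta|^2/b$. By \eqref{eqn:super} and \eqref{eqn:lower},
\begin{equation}\label{eqn:energy}
(b-a)(0)\geq\int G\,\big(\tfrac{16}7W^2+N\big).
\end{equation}

Let $\beta:[0,\infty)\to\R$ be the convex $C^{1,1}$ function given by $\beta(s):=\frac45s^2+\frac5{16}$ for $s\leq\frac58$, and by $\beta(s):=s$ for $s\geq\frac58$. For all $s\geq0$,
\begin{equation*}
\beta(s)\leq\tfrac45s^2+\tfrac5{16}\qquad\text{and}\qquad\beta'(s)=\min\big(1,\tfrac85s\big).
\end{equation*}
Set $\eta:=\frac57\beta(W)$. This function is bounded and, by \eqref{eqn:energy}, $\int G|\nabla\eta|^2$ is finite. Hence, by \eqref{eqn:Green},
\begin{equation}\label{eqn:three}
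\frac57=\int4G\eta+\int_{\{G<\tau\}}\langle\nabla G,\nabla\eta\rangle+\int\langle\nabla(G-\tau)_+,\nabla\eta\rangle .
\end{equation}
We estimate these three terms in turn. Since $4G$ has unit mass,
\begin{equation*}
\int4G\eta\leq\int\tfrac{16}7GW^2+\frac{25}{112}.
\end{equation*}
Next, $\frac57|\nabla G||\nabla W|\leq4G|\nabla W|^2+\frac{25}{784}|\nabla G|^2/G$, so that, by Lemma \ref{lemma:Fisher},
\begin{equation*}
\int_{\{G<\tau\}}\langle\nabla G,\nabla\eta\rangle\leq\int_{\{G<\tau\}}GN+\frac{15}{112}.
\end{equation*}
Finally, by convexity of $\beta$ and \eqref{eqn:upper}, whose right-hand side is positive, we have almost everywhere
\begin{equation*}
-\Delta\eta\leq-\tfrac57\beta'(W)\Delta W\leq\tfrac87(-W\Delta W)_+\leq122\,b+N .
\end{equation*}
Since $(G-\tau)_+$ is a compactly supported $W^{1,1}$ function and $\nabla\eta$ is locally Lipschitz, we may integrate by parts. Using \eqref{eqn:peak}, we obtain
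\begin{equation*}
\int\langle\nabla(G-\tau)_+,\nabla\eta\rangle\leq\int_{\{G>\tau\}}GN+122\int G_\Lambda b .
\end{equation*}
As $(\Lambda-\Delta)b\geq(\Lambda-1)b$, it follows from \eqref{eqn:super} that the last term is at most $122\,b(0)/(\Lambda-1)$, which is less than $0.011\,b(0)$.

Substituting these estimates into \eqref{eqn:three} and using \eqref{eqn:energy} yields
\begin{equation*}
\frac5{14}\leq1.011\,b(0)-a(0).
\end{equation*}
Since $W(0)^2=1$, the ratio $s:=a(0)/b(0)$ therefore satisfies
\begin{equation*}
\frac5{14}\sqrt{1+\tfrac32s^2}\leq1.011-s .
\end{equation*}
For $s\geq1/\sqrt3$, the left-hand side is greater than $0.437$, and the right-hand side is less than $0.434$. Hence $s<1/\sqrt3$. Replacing $\psi$ by $-\psi$ changes the sign of $s$, and the claim follows.

The claim says that $\ddot u+4\dot u^2\leq0$. Thus $v_\phi(z)^2=e^{4u_\phi(z)}$ is concave over $\Qo(\D)$ and, by the last assertion of Lemma \ref{lemma:convex}, over $\Qm(\D)$. The function $(q,y)\mapsto|q|^2/y$ is convex for $y>0$, and is non-increasing in $y$. It follows that $-\kappa(\phi)(z)=|\phi(z)|_h^2/v_\phi(z)^2$ is convex in $\phi$, as desired.
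\end{proof}

The outer radii are obtained by averaging over rotations.

\begin{proof}[Proof of Theorem \ref{intro:radii}]
For $c>0$, the differential $\phi_c:=4c\,dz^2$ satisfies $\|\phi_c\|=|\phi_c(0)|_h=c$. The rotationally invariant metric $4c\,e^{2w(c|z|^2)}|dz|^2$ solves the Gauss equation for $\phi_c$ if and only if $(xw')'=2\cosh(2w)$ over $[0,c)$. In this case $k=e^{-2w}$ and, since $w$ increases, $k$ is greatest at the origin. Thus $\phi_c\in\U_\lambda$ whenever $c<X(\mu)$ for some $\mu<\lambda$. This proves one inequality in \eqref{eqn:radius}.

For the other, let $\phi=q(z)\,dz^2$ be an element of $\U_\lambda$. By invariance, it suffices to bound $c:=|\phi(0)|_h$, and we may suppose that $q(0)=4c>0$. For every $\theta$, the function $v_\phi(e^{i\theta}z)$ is a solution for $q(e^{i\theta}z)\,dz^2$. The average of these differentials is $\phi_c$. By convexity of $\F$, the average of these functions is a subsolution for $\phi_c$. Hence $v_{\phi_c}$ exists, and $v_{\phi_c}(0)\geq v_\phi(0)$. By uniqueness, $v_{\phi_c}$ is rotationally invariant. It therefore defines a solution of \eqref{eqn:ODE} over $[0,c)$, with
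\begin{equation*}
\mu=c/v_{\phi_c}(0)\leq c/v_\phi(0)<\lambda .
\end{equation*}
Thus $c\leq X(\mu)$, and this proves \eqref{eqn:radius}.

We now prove the second inclusion of \eqref{eqn:newradii}. Let $T:=x+\frac59x^3$ and $w_-:=2\artanh T$. Where $x\geq0$ and $T<1$,
\begin{align*}
\tfrac12(1-T^2)^2\big(2\cosh(2w_-)-(xw_-')'\big)&=1+6T^2+T^4-(1-T^2)(xT')'-2xTT'^2\\
&=6x^4+\tfrac{55}{81}x^6+\tfrac{25}{81}x^8+\tfrac{500}{729}x^{10}+\tfrac{625}{6561}x^{12}\geq0 .
\end{align*}
If $w$ solves \eqref{eqn:ODE} with $\mu<1$, then $w(0)>w_-(0)=0$. For as long as $w>w_-$, we have $(x(w-w_-)')'\geq0$, so that $w-w_-$ does not decrease. Hence $w$ blows up no later than $T$ reaches $1$. Since $T(19/25)>1$, the inclusion follows from \eqref{eqn:radius}.

It remains to prove the first inclusion. For $\|\psi\|\leq1$, set $d:=1-|\psi|_h^2$, and let $\Theta$ be the bounded solution of $(2-\Delta^h)\Theta=d$, so that $0\leq\Theta\leq1/2$. Since $\Delta^h\log|\psi|_h=-2$ away from the zeroes of $\psi$, the function $d$ does not vanish identically, and so $\Theta(0)>0$. By dominated convergence, $\Theta(0)$ is continuous under locally uniform convergence of $\psi$. Montel's theorem and invariance then give $\delta>0$, independent of $\psi$, such that $\Theta\geq\delta$ everywhere.

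Define $r>1/2$ by $4r^2=1+\delta/2$, and set $u:=\frac14\Theta-\frac12\log2$. Then
\begin{align*}
-1+e^{2u}+e^{-2u}|r\psi|_h^2&=\big(\cosh(\Theta/2)-1\big)+\tfrac\delta4e^{-\Theta/2}-2r^2e^{-\Theta/2}d\\
&\leq\tfrac14\Theta+\tfrac14\Theta-\tfrac14d=\Delta^hu .
\end{align*}
Thus $e^{2u}$ is a subsolution for $r\psi$, and the dominant immersion of $r\psi$ satisfies $k^2\leq4r^2e^{-\delta}<1$. That is, $r\psi\in\Qa(\D)$.
\end{proof}

We conclude with the case of compact surfaces.

\begin{proof}[Proof of Theorem \ref{intro:compact}]
The first assertion follows from Theorem \ref{intro:convex} and Lemma \ref{lemma:convex}. For the second, we work over $\Sigma:=\D/\sigma(\Gamma)$. Let $\phi$ be a boundary point, let $v:=v_\phi$, and let $J$ be its Jacobi operator. For $s<1$, the function $\xi$ of \eqref{eqn:barrier} associated to $s\phi$ is $\sigma$-invariant. Letting $s$ tend to $1$, we see that $J$ is non-negative over $\Sigma$. It is not invertible, for otherwise $\phi$ would be an interior point, by the implicit function theorem. Its first eigenvalue is therefore zero. By \eqref{eqn:linearization}, the kernel of $D_1\F(v,\phi)$ is spanned by a positive function, and its image is the annihilator of a smooth, positive probability measure $\omega$.

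By the analytic implicit function theorem, for $(c,\psi)\in\R\times\mathcal Q(\D,\sigma)$ near $(\int_\Sigma v\,dA_h,\phi)$, the system
\begin{equation*}
\F(V,\psi)=m,\qquad\int_\Sigma V\,dA_h=c
\end{equation*}
thus has a unique solution $(V,m)\in C^{2,\alpha}(\Sigma)\times\R$ near $(v,0)$, and this solution is real analytic in $(c,\psi)$. Differentiate the first equation along a straight line through the base point, and integrate against $\omega$. By \eqref{eqn:F}, this gives
\begin{equation*}
\dot m=4\int_\Sigma\langle\phi,\dot\psi\rangle_h\,\omega\qquad\text{and}\qquad\ddot m\geq4\int_\Sigma\big(\dot V^2+|\dot\psi|_h^2\big)\,\omega .
\end{equation*}
Thus, at the base point, $\partial_cm$ vanishes and the hessian of $m$ is positive definite. The equation $\partial_cm=0$ therefore defines an analytic function $c(\psi)$ near $\phi$. The analytic function $M(\psi):=m(c(\psi),\psi)$ vanishes at $\phi$, where it has non-zero derivative and positive definite hessian. It remains to show that, near $\phi$, the set $\Qm(\D,\sigma)$ coincides with $\{M\leq0\}$.

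Let $V:=V(c(\psi),\psi)$. If $M(\psi)\leq0$, then $V$ is a subsolution, and $\psi\in\Qm(\D,\sigma)$. Conversely, suppose that $\psi\in\Qm(\D,\sigma)$, and set $L:=D_1\F(V,\psi)$. By convexity of $\F$, we have $L(V-v_\psi)\geq M(\psi)$. The function $\partial_cV$ lies in the kernel of $L$. It is positive at the base point, and hence also nearby. Choose $t\in\R$ such that $V-v_\psi-t\,\partial_cV$ has minimum zero. At a point where this minimum is attained,
\begin{equation*}
M(\psi)\leq L\big(V-v_\psi-t\,\partial_cV\big)\leq0 ,
\end{equation*}
and the proof is complete.
\end{proof}

\begin{thebibliography}{HLT21}

\bibitem[Ahl38]{Ahl38} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[BS23]{BS} S.~Bronstein and G.~A. Smith, \emph{On a convexity property of the space of almost fuchsian immersions}, arXiv:2301.00715.

\bibitem[Cha84]{Cha84} I.~Chavel, \emph{Eigenvalues in Riemannian geometry}, Academic Press, 1984.

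\bibitem[CY75]{CY75} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[FCS80]{FCS80} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem[HL12]{HL12} Z.~Huang and M.~Lucia, \emph{Minimal immersions of closed surfaces in hyperbolic three-manifolds}, Geom. Dedicata \textbf{158} (2012), 397--411.

\bibitem[HLT21]{HLT21} Z.~Huang, M.~Lucia and G.~Tarantello, \emph{Bifurcation for minimal surface equation in hyperbolic $3$-manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 243--279.

\bibitem[Kai86]{Kai86} V.~A. Kaimanovich, \emph{Brownian motion and harmonic functions on covering manifolds. An entropy approach}, Soviet Math. Dokl. \textbf{33} (1986), 812--816.

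\bibitem[Led10]{Led10} F.~Ledrappier, \emph{Linear drift and entropy for regular covers}, Geom. Funct. Anal. \textbf{20} (2010), 710--725.

\bibitem[Lyn26]{Lyn26} S.~Lynch, \emph{The Cheng--Yau gradient estimate for Jacobi fields}, arXiv:2611.12758.

\bibitem[Pog81]{Pog81} A.~V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. \textbf{24} (1981), 274--276.

\bibitem[Sat72]{Sat72} D.~H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\bibitem[Sch83]{Sch83} R.~Schoen, \emph{Estimates for stable minimal surfaces in three dimensional manifolds}, in Seminar on minimal submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 111--126.

\bibitem[Uhl83]{Uhl83} K.~K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic $3$-manifolds}, in Seminar on minimal submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 147--168.

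\bibitem[Yau75]{Yau75} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\end{thebibliography}

\end{document}
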